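# Where the waves begin on Kadanoff sandpiles, and what precedes them

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perrot and Rémila proved that the fixed point reached from $N$ stacked grains in the Kadanoff sandpile model with parameter $p$ is made of waves from some column in $O(\log N)$ onwards. We locate this column. For every $p\ge2$ and every $N$, it lies between $\Lambda$ and $\Lambda+22p$, where $\Lambda=\log(1+N/p^3)/\log r$ and $r$ is an explicit algebraic number. For almost all $N$, we also obtain the exact width of the pile, and the position of the isolated zero among the waves up to $O(\log^2N)$. Finally, we study the disordered segment that precedes the waves. For almost all $N$, its pattern frequencies are those of an explicit renewal process, on an optimal range of columns. This range is asymptotically the whole segment if and only if a certain polynomial is irreducible, which is known for all $p\le100$ and for almost all $p$.

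## 1 Introduction

A fixed point of the Kadanoff sandpile has two visibly different parts: a short irregular segment on the left, and a long sequence of identical waves on the right. Perrot and Rémila [11] established the existence of the second part by a method that needs no description of the first. This leaves two questions. How long is the irregular segment, and what does it look like?

### 1.1 Kadanoff Sandpile Model (KSPM)

Let $p\ge2$ be an integer. A *configuration* is a non-increasing, ultimately null sequence of integer heights $(h_i)_{i\ge0}$. We record it by its *slopes* $b_i=h_i-h_{i+1}$, so that it contains $\sum_i(i+1)b_i$ grains.

In KSPM($p$), which originates in [8], column $i$ may be *fired* when $b_i>p$. It then gives one grain to each of the next $p$ columns. The effect on slopes is
$$b_{i-1}\mapsto b_{i-1}+p\ \ (\text{if } i>0),\qquad b_i\mapsto b_i-(p+1),\qquad b_{i+p}\mapsto b_{i+p}+1 .$$
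Starting from $(N,0^\omega)$, where $N\ge1$ and $0^\omega$ is the null sequence, every maximal sequence of firings ends in the same *fixed point* $\pi(N)$ (see [11]). Its slopes belong to $\{0,\dots,p\}$.

The *wave* is the word $W=p\cdot(p-1)\cdots2\cdot1$. We write $b_I$ for the restriction of $b$ to the integers of an interval $I$, and $^*$ for the Kleene star.

### 1.2 Our results

Let $n(N)$ be the least $n$ such that
$$\pi(N)_{[n,\infty[}\in W^*\,0\,W^*\,0^\omega .$$
The main theorem of [11] is that $n(N)=O(\log N)$ for fixed $p$. Consider the polynomial whose coefficients are the letters of the wave,
$$Q(z)=p+(p-1)z+\dots+2z^{p-2}+z^{p-1}.$$
Let $r>1$ be the least modulus of its roots, and set
$$\Lambda=\frac{\log(1+N/p^3)}{\log r}.$$

**Theorem 1.** *For all $p\ge2$ and $N\ge1$,*
$$\Lambda\ \le\ n(N)\ \le\ \Lambda+22p .$$

For fixed $p$, this gives $n(N)=\log N/\log r+O(1)$. For instance, $r=2$ when $p=2$, and $r=\sqrt3$ when $p=3$. As $p\to\infty$, we have $1/\log r\sim p/\kappa$ with $\kappa\approx2.0888$ (Appendix A).

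We next determine the two stars of the regular expression. Write
$$\pi(N)=x\,W^u\,0\,W^v\,0^\omega,\qquad |x|=n(N).$$
The *perfect pile* of width $k$ has slopes $1+((k-1-i)\bmod p)$ for $0\le i<k$, followed by $0^\omega$. Let $G(k)$ be its number of grains, and put
$$S=\frac{p(p+1)}2,\qquad E=\frac p2(\Lambda+22p+1)^2 .$$
We call $N$ *regular* if $G(k)+E<N<G(k+1)-E$ for some $k$.

**Theorem 2.** *Let $N$ be regular, with $k$ as above. Then the last non-empty column of $\pi(N)$ is $k$, the isolated zero is on column $k-pv$, and*
$$v\ge1,\qquad \Big|v-\frac{N-G(k)}S\Big|\le\frac ES .$$
*For fixed $p$, all but $O(\sqrt X\log^2X)$ integers $N\le X$ are regular.*

We now turn to the initial segment $x$. A *random block* is obtained by choosing $j$ uniformly in $\{0,\dots,p-1\}$, writing $j$ independent uniform letters of $\{0,\dots,p-1\}$, and appending the letter $p$. Concatenate infinitely many independent random blocks. By the strong law of large numbers, each word $w$ has an almost sure limiting frequency $\nu(w)$ in this sequence.

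Let $\operatorname{freq}(w;y)$ be the number of occurrences of $w$ in a word $y$, divided by $|y|$. For each monic irreducible factor of $Q$ over $\mathbb Q$, take the least modulus of its roots. Let $r_*\ge r$ be the largest of these numbers, and set
$$L(N)=\frac{\log N}{\log r_*}.$$

**Theorem 3.** *Fix $p\ge2$.*

1. *There is a set $\mathcal N$ of integers, of natural density $1$, such that for every word $w$ and all $0\le s<t\le1$,*
$$\operatorname{freq}\big(w;\pi(N)_{[sL(N),\,tL(N)[}\big)\longrightarrow\nu(w)\qquad(N\to\infty,\ N\in\mathcal N).$$
2. *This range is optimal. There is a word $w$ with $\nu(w)>0$ that does not occur in $\pi(N)_{[L(N),\infty[}$ for any $N$.*
3. *We have $r_*=r$, and hence $L(N)=n(N)+O(1)$, if and only if $Q$ is irreducible.*

For example, on this range the slope $p$ has frequency $\frac2{p+1}$, and every other slope has frequency $\frac{p-1}{p(p+1)}$.

The reciprocal polynomial of $Q$ is the derivative of $1+z+\dots+z^p$, which Filaseta conjectured to be always irreducible. This is known when $p\le100$, when $p$ is a prime power, when $p+1$ is squarefree, and for all but $O(T^{1/3+\varepsilon})$ values $p\le T$; see [1]. For all these parameters, Theorem 3 covers the entire initial segment. Our proofs do not use these irreducibility results.

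The first two theorems also lead to a fast exact computation (Appendix C).

**Corollary 1.** *For fixed $p$, the triple $(x,u,v)$ can be computed in time polynomial in $\log N$.*

### 1.3 The context

For $p=1$ the fixed points are known explicitly [7]. Perrot and Rémila proved the emergence of waves from a column in $O(\log N)$, first for $p=2$ [10] and then for every $p$ [11, 12]. They later extended their approach to large classes of decreasing sandpile rules [13]. To our knowledge, these are the strongest earlier descriptions of $\pi(N)$.

We use their averaging system, and Lemma 3 below is theirs. For fixed $p$, an upper bound $\log N/\log r+O(1)$ can be extracted from their spectral argument. The new content of Theorem 1 is the matching lower bound for every $N$, together with an explicit error that is linear in $p$. We know of no earlier counterpart of Theorems 2 and 3 for general $p$.

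Several tools come from elsewhere. Evaluating a configuration at a root of the firing polynomial gives a familiar chip-firing invariant, which Borodin et al. [2] use to relate a nearest-neighbour game to fractional bases. Lemma 4 is a forbidden subconfiguration argument in the style of Dhar [3] and Speer [14]. Counting digit patterns through self-affine tiles and exponential sums is an established method for numeration systems; see for instance [9]. Corollary 1 relies on the least action principle [4], which was applied to decreasing sandpiles in [13] and to fast simulation in [5].

## 2 Analysis

Throughout, $b=\pi(N)$, and $h_0$ is the height of its first column. Subsection 2.1 reads $b$ as a string of digits, which gives the lower bound of Theorem 1. Subsections 2.2 and 2.3 give the upper bound. Subsection 2.4 proves Theorem 2 by counting grains. Subsections 2.5 and 2.6 return to the digits and prove Theorem 3.

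### 2.1 Fixed points as expansions in an algebraic base

Let $(a_i)$ be the *shot vector*: $a_i$ counts the firings of column $i$, and $a_i=0$ for $i<0$. The rule gives $h_0=N-pa_0$ and
$$b_i=N\,\mathbf 1_{i=0}+a_{i-p}-(p+1)a_i+p\,a_{i+1}\qquad(i\ge0).\tag{1}$$
We have
$$(1-z)Q(z)=p-z-\dots-z^p,\qquad(1-z)^2Q(z)=p-(p+1)z+z^{p+1}.\tag{2}$$
In terms of the polynomials $A(z)=\sum a_iz^i$ and $B(z)=\sum b_iz^i$, equation (1) therefore reads
$$zB(z)=zN-pa_0+(1-z)^2Q(z)A(z).\tag{3}$$
The letter $\zeta$ always denotes a root of $Q$. The next lemma is proved in Appendix A.

**Lemma 1.**

1. *Every root is simple and satisfies*
$$|\zeta|\ge\frac p{p-1},\qquad|1-\zeta|\le\frac{2|\zeta|^{p+1}}p,\qquad Q'(\zeta)=\frac{p(p+1)}{\zeta(\zeta-1)}.$$
2. *Two roots of the same modulus are equal or complex conjugate.*
3. *The quotient of two distinct roots is not a root of unity.*

A wave starting on column $i$ contributes $z^iQ(z)$ to $B(z)$, so it contributes nothing to $B(\zeta)$. The initial segment must account for the whole value $B(\zeta)$, which forces it to be long.

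**Proposition 1.** $n(N)\ge\Lambda$.

*Proof.* Let $n=n(N)$ and $|\zeta|=r$. By (3) and the observation above,
$$\sum_{i<n}b_i\zeta^i=N-\frac{pa_0}\zeta .$$
Since $0\le pa_0\le N$ and $0\le b_i\le p$, it follows that
$$p\,\frac{r^n-1}{r-1}\ge N\Big(1-\frac1r\Big).$$
By Lemma 1, both $r-1$ and $1-1/r$ are at least $1/p$. Hence $r^n\ge1+N/p^3$. ∎

### 2.2 Convergence of the averaging system, uniformly in $p$

Put $y_i=a_i-a_{i-1}$ and $Y_i=(y_{i-p+1},\dots,y_i)\in\mathbb Z^p$. For $i\ge1$, equation (1) is the *averaging system* of [11]:
$$Y_{i+1}=MY_i+\frac{b_i}p(0,\dots,0,1),\tag{4}$$
where
$$M(t_1,\dots,t_p)=\Big(t_2,\dots,t_p,\frac{t_1+\dots+t_p}p\Big).$$
Let $\operatorname{osc}(Y)$ be the difference between the largest and the smallest entry of $Y$. A vector is *uniform* when $\operatorname{osc}(Y)=0$. The following estimates, proved in Appendix B, have constants independent of $p$.

**Lemma 2.** *For every $Y\in\mathbb R^p$, we have $\operatorname{osc}(M^pY)\le\frac12\operatorname{osc}(Y)$. Moreover, $\sum_\zeta|\zeta|^{-2p}\le e-1$.*

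We also need two consequences of integrality, whose proofs we recall.

**Lemma 3** (Perrot and Rémila [11]). *Let $i\ge1$.*

1. *If $\operatorname{osc}(Y_i)\le c$ with $c$ an integer, then $Y_j$ is uniform for some $j\in[i,i+cp]$.*
2. *If $Y_i=(\alpha,\dots,\alpha)$, then either $b_i=0$ and $Y_{i+1}=Y_i$, or $b_{[i,i+p[}=W$ and $Y_{i+p}=(\alpha+1,\dots,\alpha+1)$. In particular, $b_{[i,\infty[}$ is a concatenation of zeros and waves.*

*Proof.* If $Y_j$ is not uniform, its mean lies strictly between its extreme entries. The integer $y_{j+1}$ is then greater than $\min Y_j$ and at most $\max Y_j$. So $p$ consecutive non-uniform steps lower the oscillation by at least $1$. This proves the first claim.

If $Y_i=(\alpha,\dots,\alpha)$, then $y_{i+1}=\alpha+b_i/p$, so $b_i\in\{0,p\}$. When the vector consists of $p-k$ entries $\alpha$ followed by $k$ entries $\alpha+1$, with $0<k<p$, integrality forces the next slope to be $p-k$ and the next entry to be $\alpha+1$. This proves the second claim. ∎

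**Proposition 2.** *The vector $Y_j$ is uniform for some $j$ with $1\le j\le\Lambda+21p$.*

*Proof.* By (3), we can write $y_j=y^{\rm lin}_j+y_j^{\rm per}$, where
$$\sum_jy_j^{\rm lin}z^j=\frac{pa_0-zN}{(1-z)Q(z)},\qquad\sum_jy_j^{\rm per}z^j=\frac{zB(z)}{(1-z)Q(z)}.\tag{5}$$
Define $Y_j^{\rm lin}$ and $Y_j^{\rm per}$ accordingly. Let $i$ be the least multiple of $p$ with $i\ge\Lambda+5p$. We bound the oscillation of each part at index $i$.

*The perturbation.* By (2), the vectors $Y^{\rm per}_j$ satisfy (4) for all $j\ge0$, with $Y_0^{\rm per}=0$. The entries $t_1,\dots,t_p$ of $Y^{\rm per}_{j+p}-M^pY^{\rm per}_j$ obey
$$t_k=\frac{b_{j+k-1}+t_1+\dots+t_{k-1}}p .$$
By induction, $0\le t_k\le(1+1/p)^{k-1}<e$. Lemma 2 gives
$$\operatorname{osc}(Y^{\rm per}_{j+p})\le\tfrac12\operatorname{osc}(Y^{\rm per}_j)+e,$$
and hence $\operatorname{osc}(Y^{\rm per}_i)\le2e$.

*The linear part.* By partial fractions and Lemma 1, the coefficient of $z^j$ in $1/Q(z)$ is $\frac1{p(p+1)}\sum_\zeta(1-\zeta)\zeta^{-j}$ for $j\ge0$. As $pa_0=N-h_0$, we get, for $j\ge1$,
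$$y_j^{\rm lin}-y_{j-1}^{\rm lin}=\frac1{p(p+1)}\sum_\zeta(1-\zeta)\big((1-\zeta)N-h_0\big)\zeta^{-j}.$$
Stability gives $h_k\ge h_0-pk$, so $N\ge h_0^2/(2p)$. Therefore
$$\frac{h_0}{p^2}\le\sqrt{\frac{2N}{p^3}}\le1+\frac N{p^3}=r^\Lambda .$$
With the bound on $|1-\zeta|$ from Lemma 1, this yields
$$(p-1)\,\big|y_j^{\rm lin}-y_{j-1}^{\rm lin}\big|\le\Big(\frac{4N}{p^3}+\frac{2h_0}{p^2}\Big)\sum_\zeta|\zeta|^{2p+2-j}\le6\,r^\Lambda\sum_\zeta|\zeta|^{2p+2-j}.$$
The $p-1$ successive differences within $Y_i^{\rm lin}$ have indices $j\ge i-p+2\ge\Lambda+4p+2$. For these indices, $|\zeta|^{2p+2-j}\le r^{-\Lambda}|\zeta|^{-2p}$. Lemma 2 now gives $\operatorname{osc}(Y_i^{\rm lin})\le6(e-1)$.

Altogether, $\operatorname{osc}(Y_i)\le8e-6<16$. This oscillation is an integer, so it is at most $15$. By Lemma 3, a uniform vector appears at an index between $i$ and $i+15p<\Lambda+21p$. ∎

### 2.3 A forbidden pattern to complete the proof

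It remains to limit the number of zeros among the waves. In [11] this is done by following avalanches. We use instead a constraint that holds on every column, because we shall need it again inside the initial segment.

**Lemma 4.** *Suppose that $b_j,\dots,b_{j+p-1}$ are all smaller than $p$, and that $b_i=0$ for some $i\ge j+p$. Then $b_{[i,\infty[}=0^\omega$.*

*Proof.* Call $(j,i)$ an *obstruction* in a configuration $\sigma$ if $j\ge0$, $i\ge j+p$, and

- $\sigma_k\le p-1$ for $j\le k<j+p$,
- $\sigma_k\le p$ for $j+p\le k<i$,
- $\sigma_i=0$, and $\sigma_k>0$ for some $k>i$.

The configuration $(N,0^\omega)$ has no obstruction. It is therefore enough to prove the following: if firing $k$ takes $\sigma$ to $\tau$, and $\tau$ has an obstruction $(j,i)$, then $\sigma$ has an obstruction.

- If $k\notin[j,i]$, then $0\le\sigma\le\tau$ on $[j,i]$. When $k>i$, we have $\sigma_k>0$. When $k<j$, the slopes beyond $i$ are unchanged. So $(j,i)$ is an obstruction in $\sigma$.
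- If $k=j$, then $\tau_{j+p}=\sigma_{j+p}+1>0$. Hence $i>j+p$ and $\sigma_{j+p}\le p-1$. No other slope beyond $j$ changes, so $(j+1,i)$ is an obstruction in $\sigma$.
- If $j<k\le i$, then $\tau_{k-1}=\sigma_{k-1}+p$. This forces $k-1\ge j+p$ and $\sigma_{k-1}=0$. The slopes before $k-1$ are unchanged and $\sigma_k>0$, so $(j,k-1)$ is an obstruction in $\sigma$. ∎

*Proof of Theorem 1.* Take $j$ from Proposition 2. By Lemma 3, $b_{[j,\infty[}$ consists of zeros and waves. If it contains no wave, then $n(N)\le j$.

Otherwise it begins with $0^cW$, and $c\le p$ by Lemma 4. The first zero after this wave ends a factor $(p-1)\cdots1\cdot0$, whose $p$ letters are all smaller than $p$. By Lemma 4, any later zero is followed only by zeros. Thus $b_{[j+c,\infty[}\in W^*0W^*0^\omega$, and $n(N)\le\Lambda+22p$.

The lower bound is Proposition 1. ∎

### 2.4 Locating the isolated zero

From here on, implied constants may depend on $p$.

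*Proof of Theorem 2.* Let $N$ be arbitrary for the moment, and put $n=n(N)$ and $m=n+p(u+v)$. Delete the displayed zero from $x\,W^u\,0\,W^v\,0^\omega$. This moves $v$ waves one column to the left, and so removes $vS$ grains.

The resulting slopes agree with those of the perfect pile of width $m$ from column $n$ onwards. On each earlier column they differ by at most $p$. Therefore
$$|N-G(m)-vS|\le p\,\frac{n(n+1)}2\le E.\tag{6}$$
The perfect pile of width $m+1$ is the one of width $m$ with one more column on its left. Hence
$$G(m+1)-G(m)=\sum_{j=0}^m\big(1+(j\bmod p)\big).\tag{7}$$
This is at least $vS$, since $m\ge pv$. With (6), we obtain
$$G(m)-E\le N\le G(m+1)+E.\tag{8}$$

Suppose now that $N$ is regular. As $G$ is increasing, (8) forces $m=k$. Then (6) gives the estimate for $v$, and also $vS\ge N-G(k)-E>0$. So the last non-zero slope has index $k$, and the isolated zero has index $k-pv$.

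Finally, (7) gives $G(k)=\frac{p+1}4k^2+O(k)$. A non-regular $N\le X$ therefore lies within $O(\log^2X)$ of one of $O(\sqrt X)$ numbers $G(k)$. ∎

**Remark 1.** Inequality (8) holds for every $N$, and gives $m=2\sqrt{N/(p+1)}+O(1)$. Since $h_0=\sum_ib_i=\frac{p+1}2m+O(n)$, we have for every $N\ge2$
$$h_0=\sqrt{(p+1)N}+O(\log N).\tag{9}$$

### 2.5 Equidistribution on a torus

Fix $p$. Let $V=\mathbb R[z]/(Q)$ and $\Gamma=\mathbb Z[z]/(Q)$. As $Q$ is monic, $\Gamma$ is a lattice in $V$. We normalize volume so that the torus $V/\Gamma$ has volume $1$. Multiplication by $z$ on $V$ has the roots of $Q$ as eigenvalues, and it multiplies volumes by $Q(0)=p$.

By (3), we have $zB(z)=(z-1)N+h_0$ in $V$. Define $\xi_i(N)=z^{-i}B(z)\in V$. Then
$$\xi_i(N)=z^{-i-1}\big((z-1)N+h_0\big)\equiv\sum_{k=1}^ib_{i-k}z^{-k}\pmod\Gamma.\tag{10}$$
The last expression shows that the slopes just before column $i$ are the leading digits of a point of the torus. The middle expression will show that this point is equidistributed. Let
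$$\Omega_X=\{(N,i)\in\mathbb Z^2:\ X<N\le2X,\ 0\le i<L(2X)\}.$$

**Proposition 3.** *As $X\to\infty$, the points $\xi_i(N)$ with $(N,i)\in\Omega_X$ become equidistributed in $V/\Gamma$.*

*Proof.* Let $\chi(t)=\exp(2\pi\sqrt{-1}\,t)$, and let $\varphi$ be a non-zero linear form on $V$ with $\varphi(\Gamma)\subset\mathbb Z$. By Weyl's criterion, it suffices to show that the mean of $\chi(\varphi(\xi_i(N)))$ over $\Omega_X$ tends to $0$.

Extend $\varphi$ to $\mathbb C[z]/(Q)$. Lagrange interpolation gives
$$\varphi(f)=\sum_\zeta c_\zeta f(\zeta),\qquad c_\zeta=\frac{\varphi\big(Q(z)/(z-\zeta)\big)}{Q'(\zeta)}.$$
The numerator of $c_\zeta$ is a fixed integer polynomial evaluated at $\zeta$. So the roots with $c_\zeta\ne0$ are exactly the roots of a non-empty set of irreducible factors of $Q$. Their least modulus $\rho$ therefore satisfies $r\le\rho\le r_*$.

By (10), $\varphi(\xi_i(N))=\alpha_iN+\beta_ih_0$, where
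$$\alpha_i=\sum_\zeta c_\zeta(\zeta-1)\zeta^{-i-1}=O(\rho^{-i}),\qquad\beta_i=\sum_\zeta c_\zeta\zeta^{-i-1}=O(\rho^{-i}).$$

We claim that
$$|\alpha_i|\ge\rho^{-i}/i\quad\text{for all $i$ in a set $J$ of density }1.\tag{11}$$
By Lemma 1, the roots of modulus $\rho$ are either one real root or one conjugate pair. In the first case, $\rho^i|\alpha_i|$ has a positive limit. In the second case,
$$\rho^i\alpha_i=C\cos(i\theta+\psi)+o(1),$$
where $C\ne0$ and $\pm\theta$ are the arguments of the two roots. By the third part of Lemma 1, $\theta/\pi$ is irrational, so $i\theta$ is equidistributed modulo $2\pi$. This proves (11) in both cases.

Write $L=L(2X)$ and fix $\delta>0$. Let $i\in J\cap[\delta L,(1-\delta)L]$, and set $T=\lceil i^2\rho^i\rceil$. Since $\rho\le r_*$,
$$T\le L^2(2X)^{1-\delta}+1=o(X).$$
Cut $]X,2X]$ into blocks of $T$ consecutive integers, discarding fewer than $T$ integers.

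By (9), $h_0$ varies by $O(\log X+T/\sqrt X)$ as $N$ runs through a block. So $\beta_ih_0$ varies by
$$O\big(r^{-\delta L}\log X+L^2/\sqrt X\big)=o(1).$$
For large $X$ we have $|\alpha_i|\le1/2$. Summing a geometric series and using (11), we get on each block
$$\Big|\frac1T\sum_N\chi(\alpha_iN)\Big|\le\frac1{2T|\alpha_i|}\le\frac1{2i}=o(1).$$
The mean of $\chi(\varphi(\xi_i(N)))$ over $X<N\le2X$ is thus $o(1)$, uniformly in these indices $i$. The remaining indices form a proportion at most $2\delta+o(1)$, and $\delta$ is arbitrary. ∎

### 2.6 The law of the initial segment

Call a word on $\{0,\dots,p\}$ *admissible* if it has no $p$ consecutive letters smaller than $p$. These are exactly the words with $\nu(w)>0$.

If $N$ is regular, then $v\ge1$ by Theorem 2, so a zero beyond $x$ is followed by a wave. Lemma 4 then shows that
$$x\text{ is admissible whenever }N\text{ is regular.}\tag{12}$$

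The proof of Theorem 3 combines two facts. Few admissible words have atypical frequencies, and by Proposition 3 no word can appear much more often than its share.

**Lemma 5.** *Fix a word $w$ and $\varepsilon>0$. As $l\to\infty$, the number of admissible words $y$ of length $l$ with $|\operatorname{freq}(w;y)-\nu(w)|>\varepsilon$ is $o(p^l)$.*

*Proof.* A given block of length $j+1$ has probability $p^{-j-1}$. An admissible word of length $l$ is a sequence of complete blocks followed by $s\le p-1$ letters smaller than $p$. It is therefore the prefix of the random concatenation with probability
$$p^{-l}\,\frac{p-s}p\ge p^{-l-1}.$$
By the law of large numbers, the words in the statement have total probability $o(1)$. ∎

*Proof of Theorem 3.* **Part 1.** The set
$$K=\Big\{\sum_{k\ge1}d_kz^{-k}:\ d_k\in\{0,\dots,p\}\Big\}\subset V$$
is compact, because all roots of $Q$ have modulus greater than $1$.

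Fix a word $y=y_0\cdots y_{l-1}$. If $i\ge l$ and $b_{[i-l,i[}=y$, then (10) places $\xi_i(N)$, modulo $\Gamma$, in the set
$$\sum_{k=1}^ly_{l-k}z^{-k}+z^{-l}K .$$
The image of this set in the torus is closed and has volume at most $p^{-l}\operatorname{vol}(K)$. Proposition 3 gives
$$\limsup_{X\to\infty}\frac{\#\{(N,i)\in\Omega_X:\ i\ge l,\ \pi(N)_{[i-l,i[}=y\}}{\#\Omega_X}\le p^{-l}\operatorname{vol}(K).\tag{13}$$

Fix $w$, and let
$$D_l=\limsup_{X\to\infty}\frac1{\#\Omega_X}\sum_{(N,i)\in\Omega_X,\ i\ge l}\big|\operatorname{freq}(w;\pi(N)_{[i-l,i[})-\nu(w)\big|.$$
For $X<N\le2X$, Theorem 1 and $r\le r_*$ give $n(N)\ge L(2X)-O(1)$. By (12) and Theorem 2, the window $\pi(N)_{[i-l,i[}$ is therefore admissible for all but a proportion $o(1)$ of $\Omega_X$.

Summing (13) over the words counted in Lemma 5, we get $\limsup_{l\to\infty}D_l\le\varepsilon$ for every $\varepsilon>0$. Thus $D_l\to0$.

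Let $I$ be the set of integers in $[sL(N),tL(N)[$. An occurrence of $w$ far from the ends of $I$ belongs to $l-|w|+1$ windows of length $l$. Hence
$$\operatorname{freq}(w;b_I)=\frac1{|I|}\sum_{i\in I,\ i\ge l}\operatorname{freq}(w;b_{[i-l,i[})+O\Big(\frac{|w|}l+\frac l{|I|}\Big).$$
Since $|I|\sim(t-s)L(2X)$ uniformly for $X<N\le2X$, it follows that
$$\limsup_{X\to\infty}\frac1X\sum_{X<N\le2X}\big|\operatorname{freq}(w;\pi(N)_I)-\nu(w)\big|\le\frac{D_l}{t-s}+O\Big(\frac{|w|}l\Big).$$
Letting $l\to\infty$ shows that the left side is $0$.

So, for each $(w,s,t)$ and each $\varepsilon>0$, the integers $N$ for which the error exceeds $\varepsilon$ have density $0$. A diagonal argument gives a single set $\mathcal N$ of density $1$ that works for all $w$ and all rational $s,t$. Real values of $s,t$ follow by approximation.

**Part 2.** Let $Q_*\in\mathbb Z[z]$ be a monic irreducible factor of $Q$ whose roots all have modulus at least $r_*$. For $i\ge L(N)$, consider
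$$\gamma_i=\sum_{j\ge i}b_jz^{j-i}\in\mathbb Z[z]/(Q_*).$$
By (3), $|B(\zeta)|\le2N$. So at every root $\zeta$ of $Q_*$,
$$|\gamma_i(\zeta)|=\Big|\zeta^{-i}B(\zeta)-\sum_{k=1}^ib_{i-k}\zeta^{-k}\Big|\le2+\frac p{r_*-1}.$$
Evaluation at these roots embeds $\mathbb Z[z]/(Q_*)$ as a discrete subgroup of $\mathbb C^{\deg Q_*}$. Hence $\gamma_i$ belongs to a finite set $F$ that depends only on $p$.

If a word $w=w_0\cdots w_{l-1}$ occurs starting from a column $i\ge L(N)$, then
$$\sum_jw_jz^j=\gamma_i-z^l\gamma_{i+l}\quad\text{in }\mathbb Z[z]/(Q_*).$$
For a given $l$, the right side takes at most $|F|^2$ values, over all $N$ and $i$.

Take $l>|F|^2$, and consider the $l$ words of length $l$ with one letter $p-1$ and all other letters $p$. They are admissible. Their values are distinct, because the powers of a root of $Q_*$ are distinct. At least one of them never occurs.

**Part 3.** If $Q$ is irreducible, then $r_*=r$ by definition. In general, Lemma 1 shows that the roots of modulus $r$ are simple and form either one real root or one conjugate pair. They therefore belong to exactly one irreducible factor. If there is another factor, all its roots have modulus greater than $r$, and $r_*>r$. ∎

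## 3 Concluding discussion

The polynomial $Q$ accounts for both parts of the fixed point. Its coefficients spell the wave, and its roots are the bases in which the initial segment is written. Theorem 1 counts the digits of this expansion, and Theorem 3 gives their statistics.

The mean slope under $\nu$ is $(p+1)/2$, which is also the mean slope of a wave. The two regions thus have the same steepness, although their local patterns differ.

Two questions remain open. Theorem 3 averages over many columns, and we have not determined whether the slope of a single fixed column has a limit law in general. Also, by parts 2 and 3 of that theorem, the law $\nu$ governs the whole initial segment for every $p$ if and only if Filaseta's conjecture holds.

## References

1. A. Borisov, M. Filaseta, T. Y. Lam, O. Trifonov. Classes of polynomials having only one non-cyclotomic irreducible factor. *Acta Arith.* 90 (1999), 121–153.
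2. M. Borodin, H. Han, K. Ji, T. Khovanova, A. Peng, D. Sun, I. Tu, J. Yang, W. Yang, K. Zhang, K. Zhao. Chip-firing and fractional bases. arXiv:1809.09676.
3. D. Dhar. Self-organized critical state of sandpile automaton models. *Phys. Rev. Lett.* 64 (1990), 1613–1616.
4. A. Fey, L. Levine, Y. Peres. Growth rates and explosions in sandpiles. *J. Stat. Phys.* 138 (2010).
5. T. Friedrich, L. Levine. Fast simulation of large-scale growth models. *Random Structures Algorithms* 42 (2013).
6. R. A. Horn, C. R. Johnson. *Matrix Analysis.* Cambridge University Press.
7. E. Goles, M. Kiwi. Games on line graphs and sand piles. *Theoret. Comput. Sci.* 115 (1993).
8. L. P. Kadanoff, S. R. Nagel, L. Wu, S. Zhou. Scaling and universality in avalanches. *Phys. Rev. A* 39 (1989).
9. J. F. Morgenbesser, W. Steiner, J. Thuswaldner. Patterns in rational base number systems. arXiv:1203.4919.
10. K. Perrot, É. Rémila. Kadanoff sand pile model. Avalanche structure and wave shape. *Theoret. Comput. Sci.* (2013). arXiv:1304.5109.
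11. K. Perrot, É. Rémila. Emergence of wave patterns on Kadanoff sandpiles. arXiv:1312.4066.
12. K. Perrot, É. Rémila. Strong emergence of wave patterns on Kadanoff sandpiles. *Electron. J. Combin.* 24(2) (2017), P2.4.
13. K. Perrot, É. Rémila. On the emergence of regularities on one-dimensional decreasing sandpiles. *Theoret. Comput. Sci.* 846 (2020), 1–24.
14. E. R. Speer. Asymmetric abelian sandpile models. *J. Stat. Phys.* 71 (1993).

# Appendix

## A Roots of $Q$

*Proof of Lemma 1.* **1.** The Eneström–Kakeya theorem states that the roots of a polynomial $\sum c_jz^j$ with positive coefficients have modulus at least $\min_jc_j/c_{j+1}$. As in [11], this gives $|\zeta|\ge p/(p-1)$.

By (2), $p(\zeta-1)=\zeta^{p+1}-\zeta$, which gives the bound on $|1-\zeta|$. Differentiating the second identity of (2) gives
$$(1-\zeta)^2Q'(\zeta)=(p+1)(\zeta^p-1)=p(p+1)\,\frac{\zeta-1}\zeta .$$
This is the stated formula for $Q'(\zeta)$, and it shows that $\zeta$ is simple.

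**2.** By (2), $|(p+1)\zeta-p|^2=|\zeta|^{2p+2}$. Expanding the left side shows that $|\zeta|$ determines $\operatorname{Re}\zeta$.

**3.** A root $\zeta$ is an algebraic integer all of whose conjugates have modulus greater than $1$, so it is not a unit. It therefore lies in a prime ideal $\mathfrak p$ of the ring of integers of the splitting field of $Q$.

Suppose that $\zeta'^{\,k}=\zeta^k$ for another root $\zeta'$ and some $k\ge1$. Then $\zeta'\in\mathfrak p$ as well, so $z^2$ divides $Q$ modulo $\mathfrak p$. The coefficients $p$ and $p-1$ then both belong to $\mathfrak p$, which is impossible. ∎

**The value of $r$ for large $p$.** Write $\zeta=e^{\tau/p}$ with $|\operatorname{Im}\tau|\le\pi p$. By (2), the roots of $Q$ correspond to the non-zero zeros of
$$F_p(\tau)=e^\tau-1-p\,(1-e^{-\tau/p})$$
in this strip. These functions converge locally uniformly to $e^\tau-1-\tau$. Each of them, and the limit, has a zero of order exactly two at the origin.

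Along any sequence of roots with $\operatorname{Re}\tau$ bounded, $p\,|1-e^{-\tau/p}|$ is bounded, and hence so is $\tau$. Hurwitz's theorem then shows that $p\log r$ tends to the least real part $\kappa$ of a non-zero solution of $e^\tau=1+\tau$. Numerically, $\kappa\approx2.0888$.

## B The matrix $M^p$

*Proof of Lemma 2.* The entries $c_{jl}$ of $M^p$, for $1\le j,l\le p$, are non-negative, and each row sums to $1$. By the definition of $M$,
$$c_{jl}=\frac1p\Big(\mathbf 1_{j\le l}+\sum_{k<j}c_{kl}\Big).$$

If $j\le l$, then $c_{jl}\ge1/p$. If $j>l$, the terms $k\le l$ give $c_{jl}\ge l/p^2$. Thus $c_{jl}\ge l/p^2$ in all cases. Subtract $l/p^2$ from column $l$, for each $l$. This changes $M^pY$ by a uniform vector, and leaves a non-negative matrix whose rows all sum to $\frac{p-1}{2p}<\frac12$. The first claim follows.

Induction on $j$ gives $c_{jl}\le\frac1p(1+\frac1p)^{j-1}<e/p$. Hence
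$$\sum_{j,l}c_{jl}^2\le\frac ep\sum_{j,l}c_{jl}=e .$$
By (2), the eigenvalues of the companion matrix $M$ are $1$ and the numbers $1/\zeta$. Schur's inequality [6] bounds the sum of the squared moduli of the eigenvalues of a matrix by the sum of the squared moduli of its entries. Applied to $M^p$, it gives $1+\sum_\zeta|\zeta|^{-2p}\le e$. ∎

## C Computing $\pi(N)$

*Proof of Corollary 1.* Call an ultimately null sequence $\tilde a$ of non-negative integers *feasible* if the slopes obtained from it by (1) all lie in $[0,p]$.

*Least action.* Every feasible $\tilde a$ satisfies $a\le\tilde a$. Indeed, suppose that a column $i$ has fired $\tilde a_i$ times, and that every other column $j$ has fired at most $\tilde a_j$ times. By (1), the slope of column $i$ is at most $p$, so it cannot fire. Thus $a$ is the unique feasible sequence of least sum.

*Prefixes.* By (9), whose constant is effective, there are $O(\log N)$ candidates for $a_0$. Fix one of them as $\tilde a_0$, and consider the non-negative integer prefixes $\tilde a_0,\dots,\tilde a_i$ whose slopes $\tilde b_0,\dots,\tilde b_{i-1}$ lie in $[0,p]$.

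Decompose their differences as in (5). The linear part depends only on $N$ and $\tilde a_0$. By induction from (4), the perturbation at index $j$ lies in $[0,j]$. So each $\tilde a_j$ takes at most $j^2+1$ values, and the *state* $(\tilde a_{i-p},\dots,\tilde a_i)$ takes at most $(i^2+1)^{p+1}$ values.

The possible continuations of a prefix depend only on $i$ and its state. Dynamic programming therefore finds a prefix of least sum for every reachable state and every $i\le\Lambda+22p$, in time polynomial in $\log N$.

*Tails.* Accept a state at an index $i\ge1$ if its successive differences all equal $-k$ for some $k\ge0$, and
$$\tilde v:=\tilde a_i-p\,\frac{k(k-1)}2\in[0,k].$$
Continue such a state with the slopes $W^{k-\tilde v}\,0\,W^{\tilde v}\,0^\omega$. By the computation in Lemma 3, the subsequent decrements of $\tilde a$ are:

- $p$ copies of each of $k-1,\dots,\tilde v$;
- one further copy of $\tilde v$;
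- $p$ copies of each of $\tilde v-1,\dots,0$, followed by zeros.

Their total is $\tilde a_i$, so the continuation is feasible. Its sum beyond index $i$ is a polynomial in $k$ and $\tilde v$, obtained by summing this list in closed form.

*Correctness.* The true state at $i=n(N)\ge1$ is accepted, with $k=u+v$ and $\tilde v=v$. Indeed, the true difference vectors and those just described satisfy the same recurrence (4) from this index, and both are ultimately null. Since $M$ is invertible, they coincide.

The accepted candidates of least total sum therefore all describe $a$. Among them, the one with the least index $i$ has $i=n(N)$, and it gives $(x,u,v)$. ∎
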